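\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{dfn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Free}{\mathcal{F}_{n,m}(H)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cut}{\mathrm{cut}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sparse graphs not containing a non-bipartite subgraph]{On the typical structure of sparse graphs with an arbitrary non-bipartite forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

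\begin{document}

\begin{abstract}
Let $H$ be a graph with chromatic number $r+1\ge 3$. When $m\gg n^{2-1/m_2(H)}$, a typical $H$-free graph with $n$ vertices and $m$ edges is known to be $o(m)$ edges away from being $r$-partite. For every $H$, we express this distance through a deterministic covering problem, up to polylogarithmic factors in the value and in the density. The same problem governs the second-order terms of the number of $H$-free graphs and of the Tur\'an number of $G_{n,p}$. We solve it for every complete multipartite $H$ whose two smallest classes span a graph attaining the K\H{o}v\'ari--S\'os--Tur\'an bound. For example, a typical octahedron-free graph moves closer to being bipartite until $m\approx n^{33/19}$, and then moves away. Finally, for every $H$, we extend the structure theorem of Balogh, Bollob\'as, and Simonovits to polynomially sparse graphs, where the number of exceptional vertices need no longer be bounded.
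\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Fix a graph $H$ with $\chi(H)=r+1\ge 3$. Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} showed that almost every $H$-free graph is $r$-partite when $H$ is a triangle. The same holds for cliques~\cite{KPR} and for all \emph{edge-critical} graphs~\cite{PS92}, those whose chromatic number drops after the removal of some edge. For \emph{vertex-critical} graphs, defined analogously, the $r$ parts typically span graphs of bounded degree~\cite{HPS}. Arbitrary $H$ were treated by Balogh, Bollob\'as, and Simonovits~\cite{BBS04,BBS09}, who also gave a precise description in the case of the octahedron~\cite{BBS11}.

These theorems concern graphs with $\Theta(n^2)$ edges. Pr\"omel and Steger~\cite{PS96} initiated the study of how the structure evolves with the density. Write $\Free$ for the set of $H$-free graphs on $[n]$ with $m$ edges, and $F_{n,m}$ for a uniformly random member of it. Let $d_r(G)$ be the least number of edges whose deletion makes $G$ $r$-partite, and let
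\[
 m_2(H)=\max\left\{\frac{e_{H'}-1}{v_{H'}-2}: H'\subseteq H,\ v_{H'}\ge 3\right\}.
\]
The first-order behaviour is understood for every $H$. If $m\gg n^{2-1/m_2(H)}$, then asymptotically almost surely (a.a.s.) $d_r(F_{n,m})=o(m)$; this was proved by {\L}uczak~\cite{Luc} for triangles and by the container method in general~\cite{BMS,ST}.

Finer results have required a criticality assumption. The threshold for $d_r(F_{n,m})=0$ was found by Osthus, Pr\"omel, and Taraz~\cite{OPT} for odd cycles and by Balogh, Morris, Samotij, and Warnke~\cite{BMSW} for cliques. Jenssen, Perkins, and Potukuchi~\cite{JPP} described triangle-free graphs below that threshold. The work closest to ours is that of Engelberg, Samotij, and Warnke~\cite{ESW}, who located the threshold at which the dense structure appears for a class of vertex-critical graphs containing all edge-critical ones. They observed that this threshold can be polynomially larger than $n^{2-1/m_2(H)}$, for instance when $H=K_{1,2,3}$, and asked what happens in between.

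Tur\'an's problem in random graphs is in the same position. Let $\ex(G,H)$ and $\cut_r(G)$ be the largest sizes of an $H$-free and of an $r$-partite subgraph of $G$. By the work of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, see also~\cite{Sam}, these two quantities differ by $o(pn^2)$ in $G_{n,p}$ once $p\gg n^{-1/m_2(H)}$. Exact results are known for cliques~\cite{DK} and for strictly $2$-balanced edge-critical graphs~\cite{HS}.

To our knowledge, the order of these error terms at polynomially small densities has not been determined for general $H$, or even for the octahedron. This is the problem we address.

\subsection{Our result -- arbitrary graphs}

For a graph $C$ on $[n]$, let $C^+$ be the complete $r$-partite graph with $n$ vertices in each part, with $C$ placed inside the first part.

\begin{dfn}
A \emph{cover} of a graph $\Gamma$ is a family $\cG$ of nonempty sets of edges such that every copy of $H$ in $\Gamma$ contains a member of $\cG$. The cover is \emph{proper} if each member has at least two edges. For $p>0$, its \emph{$p$-weight} is $\sum_{S\in\cG}p^{|S|}$. Let $w_p(C)$ be the least $p$-weight of a proper cover of $C^+$, and put
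\[
 \beta_H(n,p)=\max\big\{e(C): w_p(C)\le p\cdot e(C)\big\}.
\]
\end{dfn}

Thus $\beta_H$ is a Tur\'an number for a single part, in which copies of $H$ are allowed but must be paid for. It is nonincreasing in $p$. Let $t_r(n)=\ex(n,K_{r+1})$, and let $\cG_{n,m}(r)$ be the set of $r$-partite graphs on $[n]$ with $m$ edges.

\begin{thm}\label{thm:main}
For every graph $H$ with $\chi(H)=r+1\ge3$ and every $\eps>0$, there is a constant $K$ such that the following holds with $L=(\log n)^K$.
\begin{enumerate}[label=(\roman*)]
\item If $n^{2-1/m_2(H)}\le m\le(1-\eps)t_r(n)$ and $p=m/n^2$, then a.a.s.
\[
 \frac{p\,\beta_H(n,Kp)}{K\log n}\le 1+d_r(F_{n,m})\le L\big(1+p\,\beta_H(n,p/L)\big).
\]
The same two bounds hold for $1+\log\big(|\Free|/|\cG_{n,m}(r)|\big)$.
\item If $n^{-1/m_2(H)}\le p\le1$, then a.a.s.\ every largest $H$-free subgraph $F$ of $G_{n,p}$ satisfies
\[
 \frac{p\,\beta_H(n,Kp)}{K}-n\le \ex(G_{n,p},H)-\cut_r(G_{n,p})\le d_r(F)\le n+Lp\,\beta_H(n,p/L).
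\]
\end{enumerate}
\end{thm}

\begin{remark}
The function $\beta_H$ can jump; for the triangle it falls from $\binom n2$ to $0$ at $p=\Theta(n^{-1/2})$. Jumps are rare, however. The function $\alpha\mapsto\log(1+\beta_H(n,n^{-\alpha}))$ is monotone with values in $[0,2\log n]$, so its increment over a window of length $\log(KL)/\log n$ has integral at most $2\log(KL)$. Hence, for each $n$ and $\xi\in(0,1)$, part~(i) determines $1+d_r(F_{n,m})$ within a factor of $(\log n)^{O(1/\xi)}$ for all $m=n^{2-\alpha}$ with $\alpha$ outside a set of measure $\xi$. Because of the logarithmic losses, the theorem does not recover the exact thresholds of~\cite{BMSW,ESW,HS}.
\end{remark}

\subsection{Our result -- complete multipartite graphs}

Let $H=K_{a_0,\dots,a_r}$ with $a_0\le\dots\le a_r$, and write $a=a_0$ and $b=a_1$. We assume that $b\ge2$, since otherwise $H$ is edge-critical. Define
\[
 \Phi_1=n^2\big(n^{v_H-2}p^{e_H-ab}\big)^{-\frac1{ab-1}},\qquad
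 \Phi_2=n^{2-\frac{a+b-2}{ab-1}},\qquad
 \Phi_3=p^{1-\frac1a}n^{2-\frac1a},
\]
and let $\Phi=\Phi(n,p)$ be the largest of the three.

\begin{thm}\label{thm:multi}
Let $H$ be as above and suppose that $\ex(n,K_{a,b})=\Omega(n^{2-1/a})$. In the ranges of Theorem~\ref{thm:main}, a.a.s.\ both $d_r(F_{n,m})$ and $n+\ex(G_{n,p},H)-\cut_r(G_{n,p})$ are within a factor of $(\log n)^{O(1)}$ of $\Phi(n,p)$. Without the assumption on $\ex(n,K_{a,b})$, the upper bounds still hold, and the lower bounds hold with $\max\{\Phi_1,\Phi_2\}$ in place of $\Phi$.
\end{thm}

The assumption is satisfied when $b>(a-1)!$, see~\cite{ARS}, and so whenever $a\le3$. In particular, the theorem gives the distance throughout the intermediate range asked about in~\cite{ESW}, for every complete multipartite graph that is vertex-critical but not edge-critical. For $H=K_{1,2,3}$, ignoring logarithms, it equals $n^{16}/m^9$ when $n^{8/5}\le m\le n^{5/3}$.

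When $a\ge2$, the distance is not monotone in $m$. For the octahedron $K_{2,2,2}$, again ignoring logarithms,
\[
 d_2(F_{n,m})\approx
 \begin{cases}
 n^6m^{-8/3}&\text{if } n^{18/11}\le m\le n^{33/19},\\
 \sqrt{mn}&\text{if } n^{33/19}\le m\le(1-\eps)n^2/4.
 \end{cases}
\]
The first expression comes from placing a random graph inside a part, and the second from placing a blow-up of an extremal $C_4$-free graph there. The terms $\Phi_2$ and $\Phi_3$ are those found by Morris and Saxton~\cite{MS} for $\ex(G_{n,p},K_{a,b})$.

\subsection{Our result -- the decomposition family}

Let $\cM(H)$ consist of the graphs $H[A]$ for which $\chi(H-A)\le r-1$. Balogh, Bollob\'as, and Simonovits~\cite{BBS09} proved that almost every $H$-free graph splits into $r$ parts spanning no member of $\cM(H)$, after boundedly many vertices are deleted. The previous two theorems allow us to prove a sparse version.

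\begin{thm}\label{thm:BBS}
For every graph $H$ with $\chi(H)=r+1\ge3$ and every $\eps>0$, there are $c,K>0$ with the following property. If $n^{2-c}\le m\le(1-\eps)t_r(n)$, then a.a.s.\ one can delete at most $(n^2/m)^K$ vertices of $F_{n,m}$ and partition the rest into $r$ sets, none of which spans a member of $\cM(H)$.

Moreover, there is a graph $H$ for which a.a.s.\ $\Omega(n^2/m)$ vertices must be deleted whenever $n^{2-c}\le m=o(n^2)$.
\end{thm}

\section{Outline of the proof}

\subsection{Why does $\beta_H$ govern the distance?}

Let $\Pi$ be a complete $r$-partite graph on $[n]$ and let $C$ be a graph inside one of its parts. Allowing the edges of $C$ multiplies the number of $m$-edge subgraphs by $\exp(\Theta(p\,e(C)))$. By Harris's inequality, forbidding $H$ then costs a factor of at most $\exp(O(w_p(C)))$. The exchange is profitable as long as $w_p(C)$ is much smaller than $p\,e(C)$. This gives the lower bounds, which are proved in Sections~\ref{sec:almost} and~\ref{sec:lower}.

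\subsection{The upper bounds}

The main task is to show that nothing else is profitable. As in~\cite{BMSW,ESW}, we start from an approximate statement (Section~\ref{sec:approx}), fix an optimal partition $\Pi$, and sum over the possible graphs $T$ of edges inside the parts. Neither of the usual tools suffices. Janson's inequality says nothing about a graph $T$ that creates no copy of $H$, and such graphs can be excluded only because there are few of them. Containers for the whole graph lose a factor of $\exp(n^{2-1/m_2(H)})$, which can be far larger than the quantity we want to measure.

We therefore build containers for $T$ alone. They are shrunk in rounds, and each round uses a fresh random sample of the edges of $\Pi$, which we never have to enumerate. If a round cannot be carried out, then the container has a light cover. The definition of $\beta_H$ rules this out unless the cover relies on single edges of $\Pi$, and this happens only when the container is concentrated on a few vertices. We set these vertices aside (the \emph{low-degree case}). We then shrink containers for their entire neighbourhoods, until nearly all of them have a very small container in some part (the \emph{high-degree case}). Since $\Pi$ is optimal, this leaves too little room for $T$. The argument is given in Section~\ref{sec:upper}.

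\subsection{The remaining theorems}

In Section~\ref{sec:multi} we compute $\beta_H$ for complete multipartite graphs, using a well-spread random embedding of $H$. Theorem~\ref{thm:BBS} is proved in Section~\ref{sec:BBS} by adapting the switching method of~\cite{BBS04,BBS09}.

\section{Preliminaries}

\subsection{Conventions}

We assume that $H$ has no isolated vertices and that $\eps<1$, and we write $h=v_H$, $\beta=\beta_H$, and $\ell=\log n$. Throughout, $n$ is large, and implicit constants depend only on $H$ and $\eps$. In statements about $G_{n,p}$ we take $\eps=1/2$, and in statements about $F_{n,m}$ we put $p=m/n^2$. Since $m_2(H)>1$, we have $pn\ge n^{\Omega(1)}$ in Theorem~\ref{thm:main}.

Graphs are identified with their edge sets, $\Gamma_q$ is the $q$-random subgraph of $\Gamma$, and $K_j(h)$ is the complete $j$-partite graph with classes of size $h$. We assume that each member of a cover lies in a copy of $H$. For the inequalities of Chernoff, Harris, and Janson, see~\cite[Chapter~2]{JLR}. The definition of a proper cover gives
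\begin{equation}\label{eq:scale}
 w_{\theta p}(C)\le\theta^2w_p(C)\qquad\text{for }0<\theta\le1.
\end{equation}

\subsection{Covers and containers}

The next two lemmas are versions of results of Campos and Samotij~\cite{CS}. We include proofs, as we need unequal probabilities in the first one.

\begin{lemma}\label{lem:cover}
Let $R$ contain each edge $e$ of a graph $\Gamma$ independently with probability $p_e\in(0,1)$. Give each $S\subseteq\Gamma$ the weight $p(S)=\prod_{e\in S}p_e$, and let $P$ be the probability that $R$ is $H$-free.
\begin{enumerate}[label=(\roman*)]
\item If $p_e\le1-\eta$ for all $e$ and $\Gamma$ has a cover of total weight $w$, then $P\ge e^{-w/\eta}$.
\item The graph $\Gamma$ has a cover of total weight at most $2^{2e_H+1}\log(1/P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Harris's inequality. For (ii), let $E$ range over the copies of $H$ in $\Gamma$, and $S$ over nonempty sets of edges. Let $\nu$ be the minimum of $\sum_Sx_Sp(S)$ over all $x\ge0$ with $\sum_{S\subseteq E}x_S\ge1$ for each $E$. For an optimal $x$, the sets with $x_S\ge2^{-e_H}$ form a cover of weight at most $2^{e_H}\nu$.

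By duality, there is a $y\ge0$ with $\sum_Ey_E=\nu$ and $\sum_{E\supseteq S}y_E\le p(S)$ for all $S$. Mark each $E$ independently with probability $y_E/p(E)\le1$. The number of marked copies in $R$ has mean $\nu$. Its correlation sum in Janson's inequality, diagonal included, is at most
\[
 \nu+\sum_Ey_E\sum_{S\subseteq E}\ \sum_{E'\supseteq S}\frac{y_{E'}}{p(S)}\le2^{e_H}\nu.
\]
Hence $P\le\exp(-\nu/2^{e_H+1})$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\cI$ be a nonempty decreasing family of subsets of $V$, and let $0<\sigma\le\delta<1$. There is a collection of at most $(|V|+1)^{\sigma|V|/\delta}$ sets $C\subseteq V$, each satisfying $\Pr(C_\sigma\in\cI)\ge(1-\sigma)^{\delta|V|}$, such that every $I\in\cI$ lies in one of them.
\end{lemma}

\begin{proof}
Put $\Psi(S)=\Pr(S\cup V_\sigma\in\cI)$. Given $I\in\cI$, choose a maximal $S\subseteq I$ with $\Psi(S)\le(1-\delta)^{|S|}$. As $\Psi(S)\ge(1-\sigma)^{|V|}\ge(1-\delta)^{\sigma|V|/\delta}$, we have $|S|\le\sigma|V|/\delta$. The set $C=\{v:\Psi(S\cup\{v\})>(1-\delta)\Psi(S)\}$ depends only on $S$, and it contains $I$ by maximality.

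Let $R$ be $V_\sigma$ conditioned on $S\cup V_\sigma\in\cI$. Since $R\cap C\in\cI$, the quantity $-\log\Pr(C_\sigma\in\cI)$ is at most the relative entropy of $R\cap C$ with respect to $C_\sigma$. Reveal the elements of $C$ in turn. The conditional probability $\sigma_v$ that $v\in R$ is at most $\sigma$, and its mean is at least $(1-\delta)\sigma$. By convexity, $v$ contributes at most $\Ex[1-\sigma_v/\sigma]\log\frac1{1-\sigma}\le\delta\log\frac1{1-\sigma}$ to the relative entropy.
\end{proof}

\subsection{Supersaturation}

We use the following theorem of Balogh, Bushaw, Collares, Liu, Morris, and Sharifzadeh.

\begin{thm}[{\cite[Theorem~1.2]{BBCLMS}}]\label{thm:super}
Every graph $\Gamma$ on $n$ vertices contains at least
\[
 \frac{n^{r-1}}{e^{2r}r!}\left(e(\Gamma)+d_r(\Gamma)-\Big(1-\frac1r\Big)\frac{n^2}2\right)
\]
copies of $K_{r+1}$.
\end{thm}

\section{On almost $r$-partite graphs}\label{sec:almost}

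A partition $\Pi=\{V_1,\dots,V_r\}$ of $[n]$ is identified with its complete $r$-partite graph, and $\Pi^c$ is the set of pairs inside the parts. Call $\Pi$ \emph{balanced} if every part has $(1\pm\eps/20)n/r$ vertices. Unbalanced partitions satisfy $e(\Pi)\le(1-\Omega(1))t_r(n)$. Balanced ones satisfy $e(\Pi)\ge(1-\eps/10)t_r(n)\ge n^2/5$, so $\pi=m/e(\Pi)$ obeys $2p\le\pi\le\min\{5p,1-\eps/2\}$. Put
\[
 \Sigma=\sum_{\Pi\text{ balanced}}\binom{e(\Pi)}m.
\]

Let $\Pi$ be balanced, and let $\mathcal A$ be a family of $m$-edge graphs having exactly $t$ edges in $\Pi^c$. Since $\Pr(e(\Pi_\pi)=m)\ge n^{-2}$,
\begin{equation}\label{eq:convert}
 |\mathcal A|\le n^2\Big(\frac2\eps\Big)^t\binom{e(\Pi)}m\sum_{T\subseteq\Pi^c,\ e(T)=t}\pi^t\,\Pr(T\cup\Pi_\pi\in\mathcal A).
\end{equation}

\begin{lemma}\label{lem:unbal}
Only $o(\Sigma)$ graphs $G$ with $m$ edges satisfy $e(G\setminus\Pi)\le m/\ell$ for some unbalanced $\Pi$. For every integer $0\le j\le m/\ell$, at most $2n^{3j}\Sigma$ graphs with $m$ edges satisfy $d_r(G)\le j$.
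\end{lemma}

\begin{proof}
The first number is at most
\[
 r^n\sum_{i\le m/\ell}\binom{n^2}ie^{-\Omega(m)}\binom{t_r(n)}{m-i}
 \le r^ne^{-\Omega(m)}\binom{t_r(n)}m\sum_{i\le m/\ell}\binom{n^2}i\big(O(p)\big)^i,
\]
and the last sum is $e^{o(m)}$. For the second assertion, a balanced $\Pi$ contributes at most $\sum_{i\le j}\binom{n^2}i\binom{e(\Pi)}{m-i}\le n^{3j}\binom{e(\Pi)}m$ graphs.
\end{proof}

The next lemma plays the role of the unique colourability estimates in~\cite{ESW}. Let $\mu_t(G)$ be the number of balanced partitions $\Pi'$ with $e(G\setminus\Pi')\le t$.

\begin{lemma}\label{lem:mult}
Fix $\theta\in(0,1)$. Let $\Pi$ be balanced, let $\Pi\subseteq\Gamma\subseteq K_n$, and let $G$ be a uniformly random $m$-edge subgraph of $\Gamma$. Then $\Ex\,\mu_t(G)\le2e^{\theta t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Match each part of a balanced $\Pi'$ to a part of $\Pi$ that it meets most, and let $k$ be the number of vertices lying outside the matched part. Then $e(\Pi\setminus\Pi')\ge kn/(2r^2)$, and $k=0$ only when $\Pi'=\Pi$. At most $2(rn)^k$ partitions have a given $k$. Indeed, if the matching is a bijection, then $\Pi'$ arises from $\Pi$ by moving $k$ vertices, and otherwise $k\ge n/(2r)$, so that $r^n\le(rn)^k$. The exponential moment bound for the hypergeometric distribution gives
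\[
 \Pr\big(e(G\setminus\Pi')\le t\big)\le e^{\theta t}\exp\big(-\theta pkn/(2r^2)\big).
\]
Summing over $\Pi'$ proves the lemma, as $pn\gg\ell$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

Let $\theta>0$ be a small constant and let $K$ be large in terms of $\theta$. Take a graph attaining $\beta(n,Kp)$, and restrict it to a random set of vertices of the size of a part. Using~\eqref{eq:scale}, we obtain for each balanced $\Pi$ a graph $C=C_\Pi$ inside one part, such that
\[
 e(C)=\big\lceil\beta(n,Kp)/(5r^2)\big\rceil
\]
and $\Pi\cup C$ has a cover of $10p$-weight at most $\eps\theta u/4$, where $u=p\,e(C)$.

\begin{prop}\label{prop:lower}
We have $|\Free|\ge e^{u/2}\Sigma/100$ and $\Sigma/100\le|\cG_{n,m}(r)|\le2\Sigma$.
\end{prop}

\begin{proof}
Let $G$ be a uniformly random $m$-edge subgraph of $\Gamma=\Pi\cup C$, and put $q=(1+\eps/4)m/e(\Gamma)$. Then $q\le\min\{10p,1-\eps/4\}$. By Lemma~\ref{lem:cover}(i), and since $u\le m$,
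\[
 \Pr(G\text{ is $H$-free})\ge\Pr(\Gamma_q\text{ is $H$-free})-\Pr\big(e(\Gamma_q)<m\big)\ge e^{-\theta u}-e^{-\Omega(m)}\ge e^{-\theta u}/2.
\]
Let $t=40(u+1)$. As $\Ex\,e(G\cap C)\le5u$, Chernoff's bound gives $\Pr(e(G\cap C)>t)\le e^{-t}\le e^{-\theta u}/8$. By Lemma~\ref{lem:mult}, also $\Pr(\mu_t(G)>16e^{\theta t+\theta u})\le e^{-\theta u}/8$. Moreover, $e(C)\le e(\Pi)\le n^2/2$, so
\[
 \binom{e(\Gamma)}m\ge\Big(1+\frac{e(C)}{e(\Pi)}\Big)^m\binom{e(\Pi)}m\ge e^u\binom{e(\Pi)}m.
\]
Thus at least $\frac14e^{u-\theta u}\binom{e(\Pi)}m$ graphs in $\Free$ satisfy $e(G\setminus\Pi)\le t$ and $\mu_t(G)\le16e^{\theta t+\theta u}$. When we sum over $\Pi$, each is counted at most $\mu_t(G)$ times. This gives the first assertion, provided that $\theta\le1/100$. The second follows from the same argument with $C=\emptyset$ and from Lemma~\ref{lem:unbal}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
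(i) The bound on the number of graphs follows from Proposition~\ref{prop:lower}, as $\cG_{n,m}(r)\subseteq\Free$. We claim that a.a.s.\ $1+d_r(F_{n,m})\ge u/(12\ell)$. This is trivial if $u<12\ell$. Otherwise, Lemma~\ref{lem:unbal} shows that at most $2e^{u/4}\Sigma=o(|\Free|)$ graphs have $d_r(G)\le u/(12\ell)$.

(ii) We may assume that $u/n$ exceeds a large constant. Fix a balanced $\Pi$ and let $k=\lceil u/(4e_H)\rceil$. The probability that $G_{n,p}$ contains $k$ edge-disjoint members of the cover of $\Pi\cup C$ is at most $(\theta u)^k/k!\le e^{-k}$. The probability that it has fewer than $u/2$ edges in $C$ is at most $e^{-u/8}$. So a.a.s.\ neither event occurs for any balanced $\Pi$. By Chernoff's bound, a.a.s.\ a largest $r$-cut $\Pi$ of $G_{n,p}$ is balanced. Delete from $G_{n,p}\cap(\Pi\cup C_\Pi)$ all edges of a maximal collection of edge-disjoint members of the cover. What remains is $H$-free and has at least $\cut_r(G_{n,p})+u/4$ edges.
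\end{proof}

\section{Approximate upper bound}\label{sec:approx}

We need the first-order results with a polylogarithmic saving. The proof is a standard application of containers.

\begin{prop}\label{prop:approx}
For every $B\ge1$, there is a $B'$ such that, if $p\ge\ell^{B'}n^{-1/m_2(H)}$, then a.a.s.\ the graphs $F_{n,m}$ and $F$ in Theorem~\ref{thm:main} can be made $r$-partite by deleting at most $pn^2/\ell^B$ edges.
\end{prop}

\begin{proof}
Let $\eta=\ell^{-B-1}$, $\delta=(\eta/\ell)^{h^{r+1}}$, and $\sigma=\delta\eta^3p/\ell$. Choose $B'$ so that $\sigma\ge n^{-1/m_2(H)}$. Lemma~\ref{lem:cont} gives at most $\exp(\eta^3pn^2)$ containers $\Gamma$ for the $H$-free graphs on $[n]$. By Lemma~\ref{lem:cover}(ii), each has a cover of $\sigma$-weight $O(\delta\sigma n^2)$. A member $S$ spanning $v$ vertices lies in $O(n^{h-v})$ copies of $H$, and $n^v\sigma^{|S|}\ge n^2\sigma$. So $\Gamma$ has $O(\delta n^h)$ copies of $H$.

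By convexity, blowing up one vertex at a time, the homomorphism density of $K_{r+1}(h)\supseteq H$ in $\Gamma$ is at least the $h^{r+1}$-th power of that of $K_{r+1}$. Hence $\Gamma$ has $O(\eta n^{r+1}/\ell)$ copies of $K_{r+1}$. By Theorem~\ref{thm:super}, there is a $\Gamma'\subseteq\Gamma$ such that $\Gamma\setminus\Gamma'$ is $r$-partite and
\[
 e(\Gamma)+e(\Gamma')\le t_r(n)+\eta n^2.
\]

Put $\lambda=m/(t_r(n)-m)=O(p)$. Since $1+2\lambda\le(1+\lambda)^2$,
\[
 \sum_{G\subseteq\Gamma}\lambda^{e(G)}2^{d_r(G)}\le(1+\lambda)^{e(\Gamma\setminus\Gamma')}(1+2\lambda)^{e(\Gamma')}\le(1+\lambda)^{t_r(n)+\eta n^2}.
\]
On the other hand, $|\Free|\lambda^m\ge\binom{t_r(n)}m\lambda^m\ge n^{-2}(1+\lambda)^{t_r(n)}$. Therefore $\Ex\,2^{d_r(F_{n,m})}\le e^{O(\eta m)}$, and Markov's inequality gives the assertion for $F_{n,m}$.

In $G_{n,p}$, Chernoff's bound and a union bound over the containers show that a.a.s.\ every $H$-free subgraph $F$ has $e(F)+d_r(F)\le p\,t_r(n)+3\eta pn^2$. A largest one a.a.s.\ has $e(F)\ge p\,t_r(n)-\eta pn^2$, so $d_r(F)\le4\eta pn^2$.
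\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{A sufficient condition}

Given $\Pi$, call a graph \emph{admissible} if it is $H$-free and no vertex has more neighbours in its own part than in some other part. Every $H$-free graph is admissible for each of its largest $r$-cuts.

\begin{prop}\label{prop:key}
There is a constant $B$ with the following property. Let $n^{-1/m_2(H)}\le p\le1$, let $\Pi$ be balanced, and let $t$ be an integer satisfying
\begin{equation}\label{eq:t}
 \ell^B\big(1+p\,\beta(n,p/\ell^B)\big)\le t\le pn^2/\ell^B.
\end{equation}
Then
\[
 \sum_{T\subseteq\Pi^c,\ e(T)=t}p^t\,\Pr(T\cup\Pi_p\text{ is admissible})\le\ell^{-t}.
\]
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Obtain $B'$ from Proposition~\ref{prop:approx} applied with $B+1$, and take $K$ large. Suppose first that $p<\ell^{B'}n^{-1/m_2(H)}$. The copies of a subgraph attaining $m_2(H)$ form a proper cover of $K_n^+$ of $(p/L)$-weight $o(n^2p/L)$. So $\beta(n,p/L)=\binom n2$ and the bounds are trivial. From now on, Proposition~\ref{prop:approx} applies.

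(i) By Lemma~\ref{lem:unbal} and Proposition~\ref{prop:lower}, a.a.s.\ a largest $r$-cut $\Pi$ of $F_{n,m}$ is balanced and misses at most $m/\ell^B$ edges. Let $t_0=5\ell^B(1+p\,\beta(n,p/\ell^B))$. By~\eqref{eq:convert} and Proposition~\ref{prop:key} with $\pi$ in place of $p$, the number of such graphs in which $\Pi$ misses at least $t_0$ edges is at most
\[
 \Sigma\sum_{t\ge t_0}n^2\big(2/(\eps\ell)\big)^t=o(\Sigma)=o(|\Free|).
\]
So a.a.s.\ $d_r(F_{n,m})\le\min\{t_0,m/\ell\}$. Lemma~\ref{lem:unbal} then gives $|\Free|\le3n^{3t_0}\Sigma$.

(ii) The middle inequality holds because $e(F)-d_r(F)\le\cut_r(G_{n,p})$. Let $\Pi$ be a largest $r$-cut of $F$, let $T=F\setminus\Pi$, and let $t=e(T)$. A.a.s.\ $t\le pn^2/\ell^{B+1}$ and $e(F)\ge(1-o(1))p\,t_r(n)$, so $\Pi$ is balanced by Chernoff's bound. Since $e(F)\ge e(G_{n,p}\cap\Pi)$, the set $Q=(G_{n,p}\cap\Pi)\setminus F$ has at most $t$ edges. For each vertex $v$ and each part not containing it, choose $\deg_T(v)$ edges of $F$ from $v$ to that part. Together with $T$, these form a set $S$ of at most $(2r-1)t$ edges.

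Now keep each edge of $G_{n,p}$ with probability $1/2$, obtaining $G'\sim G_{n,p/2}$. With probability at least $2^{-2rt}$, the graph $G'$ contains $S$ and avoids $Q$. In that case $T\subseteq G'$ and $T\cup(G'\cap\Pi)$ is admissible. By Proposition~\ref{prop:key} at density $p/2$, a given pair $(\Pi,t)$ with $t>n+Lp\,\beta(n,p/L)$ therefore arises with probability at most $(4^r/\ell)^t$. The sum over all such pairs is $o(1)$.
\end{proof}

\subsection{Splitting into the low-degree and the high-degree cases}

Fix $p$, $\Pi$, and $t$ as in Proposition~\ref{prop:key}, with $B$ sufficiently large. Let $R=\Pi_p$ and set
\[
 N=\frac t{p\ell^{42}},\qquad x=\frac{t\ell^5}{pn}.
\]

\begin{lemma}\label{lem:low}
With probability at least $1-e^{-t\ell^2/2}$, there is a family of at most $e^t$ pairs $(X,C)$, with $X\subseteq[n]$, $|X|\le x$, and $e(C)\le N$, such that the following holds. Every $T\subseteq\Pi^c$ for which $T\cup R$ is $H$-free satisfies $T-X\subseteq C$ for one of these pairs.
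\end{lemma}

\begin{lemma}\label{lem:high}
Fix $X\subseteq[n]$ with $|X|\le x$. With probability at least $1-e^{-t\ell^2/2}$, there is a family, depending only on $R-X$, of at most $e^t$ graphs $C'$, each consisting of at most $N$ pairs that meet $X$, such that the following holds. For every $H$-free $G\supseteq R-X$, there is a $C'$ in the family such that each $v\in X$ has a part $V_j$ for which all edges of $G$ from $v$ to $V_j$ lie in $C'$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $Z$ be $p^t$ times the number of $t$-edge graphs $T\subseteq\Pi^c$ for which $T\cup R$ is admissible. We must bound $\Ex Z$. There are at most $(n+1)^x\le e^t$ sets $X$, and $Z\le n^{2t}$. So the event that Lemma~\ref{lem:low} fails, or Lemma~\ref{lem:high} fails for some $X$, contributes at most $e^{-t\ell^2/3}$. Assume that it does not occur.

Each $T$ counted by $Z$ consists of edges of $C$ and pairs meeting $X$, for some $(X,C)$. There are at most $M=2t\ell^5/p$ such pairs, and hence
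\[
 Z\le e^t(eMp/t)^t=(2e^2\ell^5)^t.
\]
The edges of $R$ meeting $X$ are independent of $R-X$. So the probability that $e(R\cap C')\ge t/4$ for some $X$ and some $C'$ in its family is at most $e^{2t}(4epN/t)^{t/4}$. This event contributes at most $(O(\ell^{5-42/4}))^t$ to $\Ex Z$. Assume that it does not occur either.

Let $G=T\cup R$ be admissible, and choose $(X,C)$ and $C'$ as in the two lemmas. Admissibility gives $\deg_T(v)\le\deg_{G\cap C'}(v)$ for all $v\in X$. Therefore
\[
 t\le e(T\cap C)+2e(G\cap C')\le3e\big(T\cap(C\cup C')\big)+t/2,
\]
so $T$ has at least $t'=\lceil t/6\rceil$ edges in $C\cup C'$. Consequently,
\[
 Z\le e^{2t}\cdot\frac{(2Np)^{t'}(Mp)^{t-t'}}{t'!\,(t-t')!}\le\big(O(\ell^{5-42/6})\big)^t.
\]
The three contributions sum to at most $\ell^{-t}$.
\end{proof}

In the rest of this section, the exponents in $\ell^{O(1)}$ depend on $H$ but not on $B$. The lower bound in~\eqref{eq:t} is used through the following observation.

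\begin{lemma}\label{lem:nocheap}
No graph $C$ on $[n]$ satisfies $e(C)\ge t/(p\ell^{O(1)})$ and $w_q(C)\le t\ell^{O(1)}$ for some $q\ge p/\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Suppose that all three exponents are at most $\kappa$, where $B\ge4\kappa$. For $q'=p/\ell^{4\kappa}$, inequality~\eqref{eq:scale} gives $w_{q'}(C)\le t\ell^{-5\kappa}\le q'e(C)$. Thus $p\,\beta(n,p/\ell^B)\ge p\,e(C)\ge t\ell^{-\kappa}$, contradicting~\eqref{eq:t}.
\end{proof}

\subsection{Containers with random constraints}

Set $s=t/\ell^{100}$ and $\delta=2^{-2e_H-5}/r$. Fix a graph $\Pi'\subseteq\Pi$, a graph $\Gamma_0$ on $[n]$ that is edge-disjoint from $\Pi'$, and a positive integer $k\le\ell^{95}$.

Consider a graph $C\subseteq\Gamma_0$ for which $\sigma=s/e(C)$ is at most $\delta$. Let $\cE(C)$ be the decreasing family of all $R'\subseteq\Pi'$ such that
\[
 \Pr(C_\sigma\cup R'\text{ is $H$-free})>e^{-3\delta s}.
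\]
We call $C$ \emph{costly} if $\Pr(\Pi'_{p/k}\in\cE(C))\le e^{-t\ell^2}$.

A \emph{strategy} is a rule that, given a sequence $\Gamma_0\supseteq\dots\supseteq\Gamma_i$, either halts or selects a costly graph $C\subseteq\Gamma_i$. In a \emph{run} of the strategy, each $\Gamma_{i+1}$ is obtained from $\Gamma_i$ by deleting at least $\delta e(C)$ edges of the selected graph.

\begin{lemma}\label{lem:strategy}
Suppose that every run of a strategy halts within $k$ steps. With probability at least $1-e^{-t\ell^2/2}$, there is a family of at most $e^t$ halted runs such that every $W\subseteq\Gamma_0$ with $W\cup\Pi'_p$ $H$-free lies in the last graph of one of them.
\end{lemma}

\begin{proof}
Couple $\Pi'_p$ so that it contains independent copies $R_1,\dots,R_k$ of $\Pi'_{p/k}$. We build a tree of runs whose $i$th level depends only on $R_1,\dots,R_i$.

Suppose that the strategy selects $C$ at a node of level $i$. With conditional probability at least $1-e^{-t\ell^2}$, we have $R_{i+1}\notin\cE(C)$. In that case, apply Lemma~\ref{lem:cont} to the family of all $I\subseteq C$ for which $I\cup R_{i+1}$ is $H$-free. This gives at most $n^{2s/\delta}$ containers $C'$, each of which satisfies
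\[
 (1-\sigma)^{2\delta e(C)}>e^{-3\delta s}\ge\Pr(C_\sigma\cup R_{i+1}\text{ is $H$-free}\mid R_{i+1})\ge(1-\sigma)^{\delta e(C)+e(C\setminus C')}.
\]
Thus $e(C\setminus C')\ge\delta e(C)$, and we take the graphs $\Gamma_i\setminus(C\setminus C')$ as the children of the node. Any $W$ as in the statement that lies in $\Gamma_i$ lies in one of them.

The number of leaves, and of nodes on any level, is at most $n^{2ks/\delta}\le e^t$. The construction therefore fails with probability at most $ke^{t-t\ell^2}$.
\end{proof}

\begin{lemma}\label{lem:notcostly}
Let $J=\lceil\ell^{102}/\delta\rceil$ and $q=p/(kJ)$, so that $t/p\le s/q=O(kt\ell^2/p)$. Suppose that $C\subseteq\Gamma_0$ has $\sigma=s/e(C)\le\delta$ and is not costly. Give the edges of $C$ weight $\sigma$ and those of $\Pi'$ weight $q$. Then there are $Q\subseteq C$ and $D\subseteq\Pi'$ with
\[
 e(Q)\le e(C)/(4r)\qquad\text{and}\qquad e(D)\le s/q
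\]
such that $(C\setminus Q)\cup(\Pi'\setminus D)$ has a proper cover $\cG$ of weight at most $s$.
\end{lemma}

\begin{proof}
The union of $J$ independent copies of $\Pi'_q$ has density at most $p/k$. As $\cE(C)$ is decreasing,
\[
 \Pr(\Pi'_q\in\cE(C))^J\ge\Pr(\Pi'_{p/k}\in\cE(C))>e^{-t\ell^2}\ge e^{-\delta sJ}.
\]
So $C_\sigma\cup\Pi'_q$ is $H$-free with probability at least $e^{-4\delta s}$. By Lemma~\ref{lem:cover}(ii), $C\cup\Pi'$ has a cover of weight at most $s/(4r)$. Let $Q$ and $D$ be formed by its single-edge members in $C$ and in $\Pi'$, respectively.
\end{proof}

\subsection{The low-degree case}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Take $\Pi'=\Pi$, $\Gamma_0=\Pi^c$, and $k=\lceil2r\ell/\delta\rceil$.

\begin{claim}\label{cl:low}
Suppose that $C$ lies inside a part $V_i$, has at least $N/r$ edges, and is not costly. Then some set $Y$ of $O(t\ell^3/(pn))$ vertices meets at least a quarter of the edges of $C$.
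\end{claim}

\begin{proof}
Note that $\sigma\le rs/N\le\delta$. Take $Q$, $D$, and $\cG$ from Lemma~\ref{lem:notcostly}, so that $e(D)=O(t\ell^3/p)=o(n^2)$. Let $Y$ be the set of vertices of degree at least $n/(8re_H)$ in $D$; it has the required size. If the claim fails, then $C'=(C\setminus Q)-Y$ has at least $e(C)/2$ edges.

We turn $\cG$ into a proper cover of $(C')^+$, where the edges of $C'$ have weight $\sigma$ and the others have weight $q$. Define a random map $\psi$ from the vertices of $(C')^+$ to $[n]$. It fixes the non-isolated vertices of $C'$. It sends the other vertices of the first part into $V_i$, and the remaining $r-1$ parts into the remaining parts of $\Pi$, uniformly and independently.

An edge outside $C'$ is mapped into $D$ with probability at most $1/(4e_H)$ if one of its ends is fixed, and with probability $o(1)$ otherwise. So each copy of $H$ in $(C')^+$ is mapped to a copy of $H$ in $C'\cup(\Pi\setminus D)$ with probability at least $1/2$. Let $\cG'$ consist of the edge sets that $\psi$ maps isomorphically onto a member of $\cG$ with probability at least $2^{-e_H-1}$. Then $\cG'$ is a proper cover of $(C')^+$. The expected number of isomorphic preimages of a member of $\cG$ is at most $(2r+1)^h$, and each has the same weight as that member. Hence $\cG'$ has weight $O(s)$.

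Finally, keep each edge of $C'$ with probability $\min\{1,\sigma/q\}$. The expected number of edges kept is at least $\frac12\min\{e(C),s/q\}\ge N/(2r)$. The expected $q$-weight of the surviving members of $\cG'$ is $O(s)$. By the inequalities of Chernoff and Markov, some outcome $C''$ has $e(C'')\ge N/(4r)$ and $w_q(C'')=O(s)$. This contradicts Lemma~\ref{lem:nocheap}.
\end{proof}

Our strategy maintains a set $X$, initially empty. Let $\Gamma$ be the current graph. If $e(\Gamma-X)\le N$, halt. Otherwise, let $C$ be the largest of the $r$ graphs that $\Gamma-X$ induces on the parts. If $C$ is costly, select it. If not, add the set $Y$ from Claim~\ref{cl:low} to $X$ and repeat.

Either action multiplies $e(\Gamma-X)$ by at most $1-\delta/r$. So there are at most $k$ actions in total, and at the end $|X|=O(t\ell^4/(pn))\le x$. Apply Lemma~\ref{lem:strategy} and take the pairs $(X,\Gamma-X)$ at the ends of the resulting runs.
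\end{proof}

\subsection{The high-degree case}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Take $\Pi'=\Pi-X$ and $k=\lfloor\ell^{95}\rfloor$, and let $\Gamma_0$ consist of all pairs with exactly one vertex in $X$. Put $\xi=N/(3xn)=\ell^{-47}/3$. Call $v\in X$ \emph{rich} in $\Gamma$ if it has at least $\xi n$ neighbours in each of the sets $V_j\setminus X$.

The strategy halts when the number $y$ of rich vertices is at most $N/(3n)$. Otherwise, it selects a graph $C\subseteq\Gamma$ consisting of $\lceil\xi n\rceil$ edges from each rich vertex to each $V_j\setminus X$. Then $\xi N/3\le e(C)\le xn$, so $p\ell^{-105}\le\sigma\le\delta$. Each step deletes at least $\delta\xi N/3$ of the at most $xn$ edges of $\Gamma_0$, so there are at most $1/(\delta\xi^2)\le k$ steps.

\begin{claim}
The selected graph $C$ is costly.
\end{claim}

\begin{proof}
Suppose not, and take $Q$, $D$, and $\cG$ from Lemma~\ref{lem:notcostly}. As $e(Q)\le y\lceil\xi n\rceil/4$, there is a set $X_0$ of at least $y/2$ vertices of $X$, each having at least $\xi n/2$ neighbours in every $V_j\setminus X$ in the graph $C\setminus Q$. Put $\zeta=(\xi/2)^{h^2}$. If $|X_0|<\ell/\zeta$, replace $X_0$ by a single one of its vertices. In either case, $y_0=|X_0|$ satisfies $y_0\ge y/\ell^{O(1)}$.

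Let $I\subseteq V(H)$ be an independent set of size $j\le y_0$ such that $H-I$ is $r$-colourable, and fix such a colouring. Note that $j\ge1$. Consider the maps that send $I$ into $X_0$ and each other vertex into the set $V_i\setminus X$ of its colour, so that the image of $I$ is completely joined in $C\setminus Q$ to the image of $V(H)\setminus I$. By convexity, their number is at least
\[
 n^{h-j}\big(y_0(\xi/2)^{h-j}\big)^j\ge\zeta y_0^jn^{h-j}.
\]
By the choice of $X_0$, only $o(\zeta y_0^jn^{h-j})$ of them are not injective. The same bound holds for those using an edge of $D$, since $e(D)=O(\ell^{97-B}n^2)=o(\zeta n^2)$.

Each remaining map gives a copy of $H$, which contains a member of $\cG$. So some subgraph $H_I\subseteq H$, with at least two edges and no isolated vertices, is mapped onto a member of $\cG$ by $\Omega(\zeta y_0^jn^{h-j})$ of the maps. Suppose that $H_I$ has $i$ vertices in $I$ and $i'$ vertices outside $I$. One member of $\cG$ accounts for $O(y_0^{j-i}n^{h-j-i'})$ maps, so $\cG$ has $\Omega(\zeta y_0^in^{i'})$ members with $e(H_I)$ edges. Writing $q_0=\min\{q,\sigma\}\ge p/\ell^{O(1)}$, we obtain
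\begin{equation}\label{eq:hub}
 y_0^i\,n^{i'}q_0^{e(H_I)}=O(s/\zeta)\le t\ell^{O(1)}.
\end{equation}

Let $C^*$ be the complete bipartite graph between $X_0$ and $[n]\setminus X_0$. In any embedding of $H$ into $(C^*)^+$, the preimage of $X_0$ is a set $I$ of the above kind. So the copies of the graphs $H_I$ in which $V(H_I)\cap I$ lies in $X_0$ form a proper cover of $(C^*)^+$. By~\eqref{eq:hub}, $w_{q_0}(C^*)\le t\ell^{O(1)}$. But $e(C^*)\ge y_0n/2\ge t/(p\ell^{O(1)})$, contradicting Lemma~\ref{lem:nocheap}.
\end{proof}

We may thus apply Lemma~\ref{lem:strategy}, with $\Pi'_p=R-X$. For the last graph $\Gamma$ of each run, let $C'$ consist of:
\begin{itemize}
\item all pairs containing a rich vertex;
\item all pairs inside $X$;
\item for each other $v\in X$, the edges of $\Gamma$ from $v$ to one set $V_j\setminus X$ in which $v$ has fewer than $\xi n$ neighbours.
\end{itemize}
Each of the three types contributes at most $N/3$ pairs; for the second, $x^2\le N/3$ by~\eqref{eq:t}. Taking $W=G\cap\Gamma_0$ shows that these graphs have the required property.
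\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Complete multipartite graphs}\label{sec:multi}

Let $H=K_{a_0,\dots,a_r}$ have classes $A_0,\dots,A_r$, with $a$, $b$, and $\Phi$ as in the introduction. Since $\Phi_2\ge n$, Theorem~\ref{thm:multi} follows from Theorem~\ref{thm:main} and the next two propositions.

\subsection{Two constructions}

\begin{prop}
Let $n^{-1/m_2(H)}\le p=O(1)$. Then $p\,\beta(n,p)=\Omega(\max\{\Phi_1,\Phi_2\})$. If $\ex(n,K_{a,b})=\Omega(n^{2-1/a})$, then also $p\,\beta(n,p)=\Omega(\Phi_3)$.
\end{prop}

\begin{proof}
In a copy of $H$ in $C^+$, each of the $r-1$ independent parts meets at most one class of $H$. So two classes lie entirely in the first part, and the copy contains a $K_{a,b}\subseteq C$.

Let $c>0$ be small and define $\rho$ by $\rho pn^2=c\max\{\Phi_1,\Phi_2\}$. The assumption on $p$ gives $\rho\le c$. Take $C=G_{n,\rho}$. We may cover $C^+$ by all its copies of $H$, or by all copies of $K_{a,b}$ in $C$. Hence
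\[
 \Ex\,w_p(C)=O\big(\min\{n^h\rho^{ab}p^{e_H},\,n^{a+b}(\rho p)^{ab}\}\big)=O(c^{ab-1}\rho pn^2).
\]
With positive probability, $e(C)\ge\rho n^2/3$ and $w_p(C)\le p\,e(C)$. This proves the first bound.

For the second, we adapt the construction of Morris and Saxton~\cite{MS}. Let $k=\max\{1,\lfloor1/p\rfloor\}$. Obtain $C$ from an extremal $K_{a,b}$-free graph on $\lfloor n/k\rfloor$ vertices by replacing each vertex with $k$ twins. Every $K_{a,b}$ in $C$ contains a two-edge path whose ends are twins. There are at most $(k-1)e(C)$ such paths, so $w_p(C)\le p^2(k-1)e(C)\le p\,e(C)$. Finally, $p\,e(C)=\Omega(pk^2(n/k)^{2-1/a})=\Omega(\Phi_3)$.
\end{proof}

\subsection{The constructions are optimal}

\begin{prop}\label{prop:multi}
For all $p\le1$, we have $p\,\beta(n,p)=O(\Phi(n,p))$.
\end{prop}

\begin{proof}
It suffices to find constants $K_0$ and $c\in(0,1)$ such that $p\,e(C)\ge K_0\Phi(n,p)$ implies $w_p(C)\ge cp\,e(C)$. Indeed, let $\theta=c/2$. We have $\Phi(n,\theta p)=O(\Phi(n,p))$. So if $p\,e(C)/\Phi(n,p)$ is large enough, then~\eqref{eq:scale} gives $w_p(C)\ge\theta^{-2}w_{\theta p}(C)\ge2p\,e(C)$.

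Write $e(C)=\rho n^2$ and $t=\rho pn^2$. The assumption $t\ge K_0\Phi$ gives
\begin{equation}\label{eq:three}
 n^h\rho^{ab}p^{e_H}\ge t,\qquad n^{a+b}(\rho p)^{ab}\ge t,\qquad n\rho p\ge n\rho^ap\ge K_0.
\end{equation}

We construct a random embedding $\varphi$ of $H$ into $C^+$, using the distribution familiar from entropy proofs of Sidorenko's inequality~\cite{LS}. Pass to a subgraph of $C$ with at least $\rho n^2/2$ edges and minimum degree at least $\rho n/2$. Choose a vertex $y$ with probability proportional to its degree, and let $\mathbf x=(x_1,\dots,x_a)$ be independent uniform neighbours of $y$. For $1\le i\le a$, each value of $(y,x_1,\dots,x_i)$ has probability $O(1/(n(\rho n)^i))$. Given $\mathbf x$, choose $y_1,\dots,y_b$ independently from the conditional distribution of $y$.

Call a value of $\mathbf x$ \emph{good} if it has probability at least $n^{-a}/4$. Then $\mathbf x$ is good with probability at least $3/4$. Given a good $\mathbf x$, each value of $y$ has probability $O(1/(n\rho^a))$. Map $A_0$ to the $x_i$, map $A_1$ to the $y_j$, and map $A_2,\dots,A_r$ uniformly into the other parts of $C^+$. By~\eqref{eq:three}, if $K_0$ is large, then with probability at least $1/2$ the tuple $\mathbf x$ is good and the map is injective. Let $\varphi$ be the map conditioned on this event.

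For $U\subseteq V(H)$, write $i=|U\cap A_0|$, $j=|U\cap A_1|$, and $W=U\setminus(A_0\cup A_1)$. Each value of $\varphi|_U$ has probability $O(1/(M(i,j)n^{|W|}))$, where $M(0,0)=1$ and, for $i,j\ge1$,
\[
 M(i,j)=n(\rho n)^i(n\rho^a)^{j-1},\qquad M(i,0)=M(i,1)/n,\qquad M(0,j)=M(1,j)/n.
\]
The last two cases follow from the first by summing over one vertex. Put
\[
 g(U)=M(i,j)\,n^{|W|}p^{e(H[U])}.
\]

\begin{claim}
If $U$ spans an edge, then $g(U)\ge t$.
\end{claim}

\begin{proof}
Among the sets spanning an edge, let $U$ minimise $g$, and be maximal subject to this.

If $W=\emptyset$, then $g(U)=t(n\rho p)^{i-1}(n\rho^ap^i)^{j-1}$. The logarithm of this expression is affine in each of $i$ and $j$. So it is enough to check $i\in\{1,a\}$ and $j\in\{1,b\}$, and these four cases follow from~\eqref{eq:three}.

Suppose that $W\neq\emptyset$ and that $U\setminus\{w\}$ spans no edge, for every $w\in W$. Then $H[U]$ is a single edge inside $W$, or a star centred in $W$ with all leaves in $A_0$, or such a star with all leaves in $A_1$. Accordingly, $g(U)$ equals $n^2p$, $t(n\rho p)^{i-1}$, or $t(n\rho^ap)^{j-1}$, each of which is at least $t$.

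In the remaining case, $U\setminus\{w\}$ spans an edge for some $w\in U\cap A_k$ with $k\ge2$. Adding a vertex with $d$ neighbours in the current set multiplies $g$ by at most $np^d$, with equality for vertices outside $A_0\cup A_1$. By minimality, $np^{|U\setminus A_k|}\le1$, and so $A_k\subseteq U$ by maximality. A vertex of $(A_0\cup A_1)\setminus U$, or of a class disjoint from $U$, would have at least $|U|-b\ge|U\setminus A_k|$ neighbours in $U$. By maximality, there is no such vertex. In particular, $A_0\cup A_1\subseteq U$, so the argument given for $A_k$ applies to each of $A_2,\dots,A_r$. Thus $U=V(H)$, and $g(U)=n^h\rho^{ab}p^{e_H}\ge t$.
\end{proof}

Let $H'\subseteq H$ have vertex set $U$ and no isolated vertices. For every edge set $S$ of size $e(H')$,
\[
 \Pr(\varphi(H')=S)=O\big(p^{e(H[U])}/g(U)\big)=O(p^{|S|}/t).
\]
Summing over $H'$ and over the members $S$ of an optimal cover gives $1=O(w_p(C)/t)$, as required.
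\end{proof}

\section{The decomposition family}\label{sec:BBS}

In this section we prove Theorem~\ref{thm:BBS}. The switching follows the scheme of~\cite{BBS04,BBS09}, as presented in~\cite{BBCLMS}, modified so that it preserves the number of edges. Throughout, $p\ge n^{-c}$, where $c>0$ is sufficiently small and is chosen last.

\subsection{Typical graphs}

A cover for $H$ is also a cover for $K_{r+1}(h)$, so $\beta_H\le\beta_{K_{r+1}(h)}$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:multi}, there is an $\alpha=\alpha(H)\in(0,1/10)$ such that a.a.s.\ $d_r(F_{n,m})\le t=n^{2-4\alpha}$. Put $z=\lceil n^{1-\alpha}\rceil$.

Fix a largest $r$-cut $\Pi$ of each $G\in\Free$. Call $G$ \emph{typical} if $\Pi$ is balanced, $e(G\setminus\Pi)\le t$, and the graph $G\cap\Pi$ has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item Any sets $U_i\subseteq V_i$ of size $z$, one in each part, span a copy of $K_r(h)$ with a class in each $U_i$. Any two of them span more than $t$ edges.
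\item There is a set $Z$ of at most $z$ vertices such that, for every $i$, any $h$ vertices outside $V_i\cup Z$ have at least $2h$ common neighbours in $V_i$.
\end{enumerate}

By the inequalities of Janson and Chernoff, $\Pi_\pi$ violates (T1) with probability at most $2^n\exp(-\Omega(z^2p^{O(1)}))$. If it violates (T2), then for some $i$ there are $z'=\lceil z/(rh)\rceil$ disjoint $h$-sets outside $V_i$ with fewer than $2h$ common neighbours in $V_i$. This has probability at most $rn^{hz'}\exp(-\Omega(p^hnz'))$. Both bounds are at most $\exp(-n^{2-3\alpha})$. By~\eqref{eq:convert}, Lemma~\ref{lem:unbal}, and Proposition~\ref{prop:lower}, the graph $F_{n,m}$ is a.a.s.\ typical.

\begin{lemma}\label{lem:insert}
Let $G$ be typical and let $Q\subseteq V_i$ have at most $h$ vertices. If the edges meeting $Q$ are replaced by any edges between $Q$ and $[n]\setminus(V_i\cup Z)$, the resulting graph is $H$-free.
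\end{lemma}

\begin{proof}
Given a copy of $H$ in the new graph, (T2) lets us replace its vertices in $Q$, one at a time, by unused vertices of $V_i\setminus Q$. This gives a copy of $H$ in $G$.
\end{proof}

\begin{lemma}\label{lem:mindeg}
A.a.s.\ the minimum degree of $F_{n,m}$ exceeds $k=\lfloor10^{-4}pn\rfloor$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and an integer $d\le k$, and let $G$ be typical with $\deg v=d$. Delete $k$ edges not containing $v$, and give $v$ a new neighbourhood of size $d+k$ as in Lemma~\ref{lem:insert}. This yields at least $\binom{m-n}k\binom{\lfloor n/3\rfloor}{d+k}$ members of $\Free$, each of which arises from at most $\binom{n^2}k\binom nd$ graphs $G$. The ratio of these two numbers is at least
\[
 \Big(\frac p2\Big)^k\Big(\frac n{7k}\Big)^{d+k}\Big(\frac k{en}\Big)^de^{-k}\ge\Big(\frac{pn}{98e^2k}\Big)^k\ge e^k.
\]
A union bound over $v$ and $d$ completes the proof.
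\end{proof}

\subsection{The exceptional vertices}

Let $\gamma=p^{K_1}$ for a large constant $K_1$, and note that $p\le1/2$. For a typical $G$, let $X$ be the set of vertices with at least $\gamma n$ neighbours in their own part. We claim that $|X|<2h\gamma^{-r}$, which is at most $p^{-K}$ for a suitable $K$.

Since $\Pi$ is a largest cut, each $v\in X$ defines a set $\prod_i(N(v)\cap V_i)\subseteq[n]^r$ of density at least $\gamma^r$. If $|X|\ge2h\gamma^{-r}$, then by convexity some $h$ of these sets have an intersection of density at least $(\gamma^r/2)^h$. The corresponding vertices have at least $(\gamma^r/2)^hn\ge z$ common neighbours in every part. By (T1), $G$ then contains $K_{r+1}(h)$, a contradiction.

\subsection{The switching}

Call a typical $G$ \emph{bad} if it satisfies the conclusion of Lemma~\ref{lem:mindeg} and some $Q\subseteq V_i\setminus X$ with $|Q|\le h$ spans a member of $\cM(H)$. It remains to show that there are $o(|\Free|)$ bad graphs. By (T1), such a $Q$ has fewer than $z$ common neighbours in some $V_j$ with $j\ne i$, as otherwise $H\subseteq G$.

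Fix $Q$ and the graph $G_0=G-Q$. Suppose that two typical graphs extend $G_0$ and have cuts $\Pi$ and $\Pi'$. By (T1), no part of $\Pi'$ contains $z$ vertices outside $Q$ from each of two parts of $\Pi$. So only $n^{O(z)}$ triples $(\Pi,i,j)$ occur among the bad extensions of $G_0$ witnessed by $Q$. Fix one that occurs.

Let $f=m-e(G_0)$ be the number of edges meeting $Q$, and let $M=|Q|(n-|V_i|)$ be the number of pairs of $\Pi$ meeting $Q$. We have $f=\Omega(pn)$. At least $|V_j|-z$ of the $M$ pairs are missing, and at most $h\gamma n$ of the $f$ edges lie inside $V_i$. Hence $\rho=f/M$ satisfies $\Omega(p)\le\rho\le1-\Omega(1)$, with constants independent of $K_1$. Put $\Lambda=\rho^{-f}(1-\rho)^{f-M}$.

In a $\rho$-random subset of the $M$ pairs, the set $Q$ has fewer than $z$ common neighbours in $V_j$ with probability $\exp(-\Omega(p^hn))$. So the number of bad extensions with our triple is at most
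\[
 \sum_{g\le h\gamma n}\binom{hn}g\Big(\frac\rho{1-\rho}\Big)^g\Lambda\, e^{-\Omega(p^hn)}
 \le\Lambda\exp\big(O(\gamma n\log(1/\gamma))-\Omega(p^hn)\big)\le\Lambda e^{-\Omega(p^hn)},
\]
provided that $K_1$ is large. On the other hand, Lemma~\ref{lem:insert}, applied to any one of them, shows that $G_0$ has at least
\[
 \binom{M-hz}f\ge e^{-O(z)}\binom Mf\ge e^{-O(z)}\Lambda/n^2
\]
extensions in $\Free$. As $p^hn\gg z\ell$, the bad extensions witnessed by $Q$ form at most an $e^{-\sqrt n}$ proportion of all extensions of $G_0$ in $\Free$. Summing over $G_0$ and $Q$ proves the first assertion of Theorem~\ref{thm:BBS}.

\subsection{Many exceptional vertices can be necessary}

Let $H$ consist of two disjoint edges and two further, nonadjacent vertices joined to all four of their ends. Then $r=2$ and $2K_2\in\cM(H)$. The graph $H$ is not vertex-critical, and any two of its nonadjacent vertices have a common neighbour.

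Let $K$ be as in Section~\ref{sec:lower}, let $y=\max\{1,\lfloor1/(2Kp)\rfloor\}$, and let $C=K_{y,n-y}$. Every copy of $H$ in $C^+$ uses two vertices of the class of size $y$, and so contains a two-edge path with both ends in that class. These paths have $Kp$-weight at most $y(y-1)n(Kp)^2\le Kp\,e(C)$. Hence $p\,\beta(n,Kp)=\Omega(n)$, and Proposition~\ref{prop:lower} gives $|\Free|\ge e^{\Omega(n)}\Sigma$.

Suppose that deleting at most $j\le1/p$ vertices of $G$ leaves two parts that span no $2K_2$. Then, for some $\Pi$, all edges of $G\setminus\Pi$ meet a set of $j+4$ vertices. By Lemma~\ref{lem:unbal}, the number of such graphs with $m$ edges is at most
\[
 o(\Sigma)+n^{j+4}\sum_{\Pi\text{ balanced}}\binom{e(\Pi)+(j+4)n}m\le e^{O((j+4)pn)}\Sigma.
\]
When $p=o(1)$ and $jp$ is at most a small constant, this is $o(|\Free|)$. The proof of Theorem~\ref{thm:BBS} is complete. \qed

\end{document}
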